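\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{maincor}{Corollary~\ref{cor:alex}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\lk}{lk}

\title{Khovanov torsion, determinants and linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
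Cheng proved that the Khovanov homology of every non-trivial knot has a $\Z/2$ summand, confirming the knot case of a conjecture of Shumakovitch. We prove the conjecture for every two component link whose determinant is not twice the absolute value of its linking number. No assumption is made on diagrams or on homological width. The proof combines a conjugation formula for links with a periodic version of Bar-Natan homology that records both the determinant and the linking number.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology assigns a bigraded abelian group $\Kh(L;\Z)$ to each oriented link $L$ in $S^3$~\cite{Kho}. In computations this group almost always has torsion. Shumakovitch conjectured that it has $2$-torsion unless $L$ is built from unknots and Hopf links by connected sums and split unions~\cite[Conjecture 1]{Shu14}, and proved this for alternating links. Asaeda--Przytycki~\cite{AP} and Przytycki--Sazdanovi\'c~\cite{PS} treated large classes of adequate and semi-adequate links. Gujral--Wang treated knots of unknotting number one~\cite{GW}. The closest result to ours is Cheng's recent proof of the conjecture for all knots.

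To state it, let $b$ denote Turner's differential on reduced Khovanov homology over $\F=\Z/2$. This is the first differential in the Bar-Natan spectral sequence.

\begin{theorem}[{Cheng~\cite[Theorems 1.1 and 1.2]{Che}}]\label{thm:cheng}
If $K$ is a non-trivial knot then $b\neq0$, and $\Kh(K;\Z)$ has a $\Z/2$ summand.
\end{theorem}

Our goal is to take up the conjecture for links with two components. Write $\lk(L)$ for the linking number of such a link. We prove the following:

\begin{mainthm}
Let $L$ be a two component link, other than the unlink, such that $\Kh(L;\Z)$ has no $\Z/2$ summand. Then:
\begin{enumerate}
\item $\det(L)=2|\lk(L)|$.
\item $\lk(L)$ is odd.
\item A point on the unmarked component acts by zero on $\widetilde{\Kh}(L;\F)$.
\end{enumerate}
\end{mainthm}

The main point is (1). It gives a criterion for torsion which is available for every linking number and can be read off from the multivariable Alexander polynomial.

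\begin{maincor}
If $L$ is a two component link with $|\Delta_L(-1,-1)|\neq|\Delta_L(1,1)|$, then $\Kh(L;\Z)$ has a $\Z/2$ summand.
\end{maincor}

For example, the conjecture holds for every link concordant to a Hopf link whose determinant is not $2$. An application to twist families is given in Corollary~\ref{cor:twist}.

We now describe the argument. Cheng works with a version of a complex of Ballinger~\cite{Bal}. He constructs an automorphism which, when $b=0$, conjugates a nilpotent operator $\alpha$ to $\alpha+\eps$, where $\eps$ records the quantum grading modulo four. Thus $\eps=0$. For a non-trivial knot this contradicts results on knot Floer homology due to Nahm~\cite{Nah} and Wang~\cite{Wan}.

We use Cheng's complex and his product formula for the automorphism. We also follow his method of recognising $\eps$ from its commutators. For a link, however, the conjugation produces further terms, and when the linking number is odd these are not nilpotent. We therefore cannot conclude that $\eps$ is constant. Instead we show that the new terms come from a Clifford algebra. This lets us transfer the parity constraint from Khovanov homology to another group, which we call \emph{periodic homology}. Periodic homology has two Euler characteristics. Up to sign, their sum is $\lk(L)$ and their difference is $\det(L)/2$. The parity constraint forces one of them to vanish.

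Periodic homology combines the deformations of Bar-Natan~\cite{BN} and Batson--Seed~\cite{BS} with the unrolled complex of Lipshitz--Sarkar~\cite{LS}. The sum of its Euler characteristics is an analogue of Hochster's theta invariant~\cite{Hoc}. Operators that are quadratic in reverse saddles, like those used below, also appear in work of Sano~\cite{San}.

Theorem~\ref{thm:main} falls short of the full conjecture. It does not address links with three or more components, and it leaves the following case open.

\begin{question}
Suppose $L$ has two components, odd linking number and $\det(L)=2|\lk(L)|$. If $L$ is not a Hopf link, must $\Kh(L;\Z)$ have $2$-torsion?
\end{question}

The paper is arranged as follows. Section~\ref{sec:background} recalls Bar-Natan homology, Cheng's complex and homological perturbation. In Section~\ref{sec:periodic} we define periodic homology and compute its Euler characteristics. The conjugation formula is proved in Section~\ref{sec:conj}. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and its corollaries.

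\section{Background Material}\label{sec:background}

In this section we fix conventions and state the results that we quote. Coefficients are in $\F$ unless indicated, and $[A,B]=AB+BA$.

\subsection{Bar-Natan homology}

Fix an oriented link diagram in $S^2$ with a marked point. Its reduced Bar-Natan complex $(C,D)$ is a free complex over $\F[h]$~\cite{BN}. A complete resolution contributes the algebra generated over $\F[h]$ by one \emph{label} $X$ for each circle, subject to $X^2=hX$. The label of the marked circle is zero. A merge identifies two labels, and a split multiplies by $X+X'+h$, where $X,X'$ label the new circles. Bidegrees are written (homological, quantum). Thus $D$ has bidegree $(1,0)$, while $h$ and the labels have bidegree $(0,-2)$.

For a crossing $i$ set $x_i=X+X'+h$, where $X,X'$ label the two arcs of the smoothing. Let $H_i$ be the saddle map from the $1$-smoothing to the $0$-smoothing at $i$. The $H_i$ commute, square to zero, have bidegree $(-1,-2)$, and satisfy $[D,H_i]=x_i$.

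All quantum gradings in $C$ have the same parity. Fix an integer $q_0$ of this parity, and let $\eps$ act in quantum grading $q$ by $(q-q_0)/2\in\F$.

Put $V=H(C/h)=\widetilde{\Kh}(L;\F)$. Its graded Euler characteristic $J_L(q)$ is the reduced Jones polynomial. We have $|J_L(\sqrt{-1})|=\det(L)$, and $|J_L(1)|=2$ if $L$ has two components. Turner's differential $b:V\to V$ is induced by the coefficient of $h$ in $D$. Hence $b=0$ if and only if $H(C/h^2)\cong V\otimes\F[h]/(h^2)$.

We use the following results.
\begin{enumerate}
\item[(F1)] The unreduced Bar-Natan complex over $\F[h]$ is isomorphic to the sum of two shifted copies of $C$~\cite{Wig}.
\item[(F2)] On $\Kh(L;\F)$, Turner's differential is the commutator of the Bockstein with another operator~\cite[Lemma 3.2.A]{Shu21}. With (F1), this shows that $b=0$ whenever $\Kh(L;\Z)$ has no $\Z/2$ summand.
\item[(F3)] For a knot diagram, $H(C[h^{-1}])$ is free of rank one over $\F[h^{\pm1}]$. It has a generator supported at the oriented resolution, on which the label of a circle acts by $0$ or $h$ according to the checkerboard colour to the left of that circle~\cite{Tur}.
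\item[(F4)] A two component link is split if and only if $V$ is free over $\F[X]/(X^2)$, where $X$ is the label at a point of the unmarked component~\cite[Theorem 1]{LS}.
\end{enumerate}

\subsection{Cheng's complex}\label{subsec:model}

Let $L$ be a two component link. Choose a connected diagram, with crossings $1,\dots,n$, and let $M$ be the set of crossings between different components. At one crossing in $M$, insert a half twist between the two incoming edges, and call the new crossing $0$. This produces a knot diagram whose oriented smoothing at $0$ is the diagram of $L$. Place the marked point on one of the two arcs of this smoothing.

Set $A_{ij}=1$ if the visits to the distinct crossings $i$ and $j$ alternate along the knot, and $A_{ij}=0$ otherwise. Put $m_i=A_{0i}$, so that $m_i=1$ exactly when $i\in M$.

Let $\cC$ be the direct sum of one copy of $\F[h,c_0,\dots,c_n]$ for each complete resolution of $L$. On each summand let $\tau_i$ be $0$ if crossing $i$ has its oriented smoothing, and $1$ otherwise. In particular $\tau_0=0$. For $i\geq1$, let $E_i$ and $F_i$ be the identity maps between summands which change the smoothing at $i$ from $0$ to $1$ and from $1$ to $0$ respectively, extended by zero. For $0\leq i\leq n$ set
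\[
x_i=c_i^2,\qquad \theta_i=\sum_{j=0}^nA_{ij}x_j,\qquad p_i=\frac{\partial}{\partial c_i},\qquad \omega_i=c_ip_i+\tau_i,\qquad \nu_i=c_i\omega_i.
\]
Define
\[
Q=\sum_{i=0}^n\big(c_i\theta_i+(x_i+h)\nu_i\big),\qquad D=\sum_{i=1}^nc_iE_i,\qquad H_i=c_iF_i\quad(i\geq1).
\]
Give each $c_i$ weight one and $h$ weight two. Up to an overall shift, the homological grading on $\cC$ is the height in the cube, and the quantum grading is height minus weight. Thus $Q$ has bidegree $(0,-3)$.

\begin{proposition}[{Cheng~\cite[Section 3]{Che}}]\label{prop:model}
We have $Q^2=D^2=[Q,D]=[Q,H_i]=0$, and $H(\cC,Q)=C$ resolution by resolution. The operators $D$, $H_i$ and $x_i$ induce the operators on $C$ with the same names. The label of each edge is induced by a linear form in $h,x_0,\dots,x_n$ that is independent of the resolution.
\end{proposition}

Our $\cC$ is a face of the cube that Cheng associates to the knot diagram, so this follows by restricting his Lemma 3.1 and Proposition 3.2. He states these modulo $h^2$. They hold over $\F[h]$ for the following reason. The $Q$-homology modulo $h$ lies in a single parity of quantum grading, so $H(\cC,Q)$ is free over $\F[h]$. The relations in his Lemma 3.1 still hold, since they are the commutators $[Q,p_i]$ and $[Q,c_i]$. Nakayama's lemma and a comparison of ranks then identify each summand. Finally, a saddle map is determined by its value on $1$, which has degree at most one in $h$.

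We write $z=x_0$. On $C$ we have $z=X+h$, where $X$ is the label at a point of the unmarked component.

\subsection{Homological perturbation}\label{subsec:hpl}

Introduce variables $y$ and $\rho$ of bidegrees $(2,2)$ and $(-1,-3)$, and set $t=\rho^2$. We extend scalars, with completion, to one of the local rings
\[
R=\F[[h,y,\rho]]\qquad\text{or}\qquad R'=R/(y,h^2).
\]
We consider differentials $\partial=\rho^{-1}Q+X$ on $\cC[\rho^{-1}]$, where $X$ is congruent to $D$ modulo the maximal ideal. No negative power of $\rho$ is allowed in $X$, or in the maps $I,\Pi,K$ below.

A \emph{transfer} of $\partial$ to $C$, or to $V$, is a differential $\bar\partial$ on the extension of scalars of that module, together with linear maps $I,\Pi,K$ satisfying
\[
\partial I=I\bar\partial,\qquad \Pi\partial=\bar\partial\Pi,\qquad \Pi I=1,\qquad I\Pi=1+[\partial,K].
\]
The homological perturbation lemma~\cite{Cra} says that if $\partial+X'$ is another differential and $1+KX'$ is invertible, then $\partial+X'$ has a transfer with differential
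\begin{equation}\label{eq:hpl}
\bar\partial+\Pi X'(1+KX')^{-1}I.
\end{equation}

Since $C$ is free over $\F[h]$, there is a homogeneous deformation retraction of $(\cC,Q)$ onto $C$, with homotopy $k$ say. Then $\rho k$ is a homotopy for $\rho^{-1}Q$. Perturbing by $X$ gives a transfer of $\partial$ to $C$ in which \emph{$K$ is divisible by $\rho$}. Retracting $(C/h,D)$ onto $V$ and perturbing again gives a transfer to $V$. We always use transfers obtained in this way, or perturbations of them.

For an operator $A$ put $\bar A=\Pi AI$. The defining identities give $\overline{[\partial,A]}=[\bar\partial,\bar A]$ and
\begin{equation}\label{eq:product}
\overline{AB}=\bar A\bar B+[\bar\partial,\Pi AKBI]+\Pi\big([\partial,A]KB+AK[\partial,B]\big)I.
\end{equation}
If all components of $\partial$ and $A$ have even quantum degree, then only even powers of $\rho$ occur in $\bar\partial$ and $\bar A$.

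Over $R'$, suppose that $\bar\partial\equiv d_0+td_1$ modulo $\rho^3$. Let $\mathcal H(\partial)$ be the homology of $d_0$, a module over $\F[h]/(h^2)$, and let $\kappa(\partial)$ be the endomorphism induced by $d_1$. Any two transfers are homotopy equivalent. Hence the pair $(\mathcal H(\partial),\kappa(\partial))$ is independent of the transfer, and is unchanged up to isomorphism when $\partial$ is conjugated by an $R'$-linear automorphism of $\cC$.

\section{Periodic homology, determinants and linking numbers}\label{sec:periodic}

In this section we attach a periodic complex to an oriented diagram of a two component link and compute its Euler characteristics. Choose a point on each component. Mark the first, and let $z=X+h$, where $X$ is the label at the second. Thus $z(z+h)=0$ on $C$. Put $\xi=\sum_{i\in M}H_i$.

The element $x_i+h$ is the sum of the labels of the two edges on either strand through $i$. Summing along one component gives $\sum_{i\in M}x_i=0$ on $C$, because self-crossings are visited twice and $|M|$ is even. Hence $[D,\xi]=0$.

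\begin{definition}
Let $\lambda$ have bidegree $(1,2)$. The \emph{periodic complex} is $\cT=C\otimes\F[y,\lambda^{\pm1}]$, with differential
\[
\lambda^kv\longmapsto\lambda^k(D+y\xi)v+\lambda^{k+1}(z+kh)v.
\]
Its homology is the \emph{periodic homology} of the diagram.
\end{definition}

Multiplication by $\lambda^2$ is an automorphism of $\cT$ of bidegree $(2,4)$. We will not need invariance under Reidemeister moves.

\begin{proposition}\label{prop:euler}
Periodic homology is finite dimensional in each quantum grading $j$. If $\chi_j$ is its Euler characteristic in that grading, then for $j\equiv q_0\pmod 2$,
\[
|\chi_j+\chi_{j+2}|=|\lk(L)|\qquad\text{and}\qquad 2|\chi_j-\chi_{j+2}|=\det(L).
\]
\end{proposition}

We first prove two lemmas.

\begin{lemma}\label{lem:layered}
If the first component passes over the second at every crossing in $M$, then $\cT$ is acyclic.
\end{lemma}

\begin{proof}
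Shrink the projection of the second component towards its chosen point, within the complement of the marked point in $S^2$. This leads to a split diagram through Reidemeister moves that avoid both points. So $C$ is homotopy equivalent over $\F[h,z]/(z^2+hz)$ to a finite complex of free modules. The periodic sequence with maps $z$ and $z+h$ is exact on a free module. Therefore $\cT/y$ is acyclic, and $y$ acts invertibly on $H(\cT)$. The quantum grading minus twice the homological grading is bounded above on $\cT$, and $y$ lowers it. Hence $H(\cT)=0$.
\end{proof}

The next lemma is the crossing change argument of Batson--Seed~\cite{BS}.

\begin{lemma}\label{lem:skein}
Let $\cT_+$ and $\cT_-$ be the periodic complexes of diagrams that differ only in the sign of one crossing in $M$. Let $C_0$ be the Bar-Natan complex of the oriented smoothing there. There is an exact sequence
\[
0\longrightarrow\cT_-\longrightarrow\cT_+\longrightarrow\cT_0\longrightarrow0
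\]
of homogeneous chain maps of even homological degree, where $\cT_0=C_0[\lambda^{\pm1}]$ has differential $\lambda^kv\mapsto\lambda^kDv+\lambda^{k+1}(z+kh)v$.
\end{lemma}

\begin{proof}
Both $\cT_\pm$ are sums of an oriented face and an unoriented face. In $\cT_+$ the map from the oriented face to the other is the saddle, and the reverse map is $y$ times the saddle. In $\cT_-$ these coefficients are interchanged. Multiplication by $y$ on the oriented face and by $1$ on the other is therefore an injective chain map $\cT_-\to\cT_+$. It has bidegree $(2,4)$, and its cokernel is $\cT_0$ up to a quantum shift.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
Multiplication by $\lambda^{-1}$ is a null-homotopy of $h$ on $\cT$. The first map in Lemma~\ref{lem:skein} becomes an isomorphism when $y$ is inverted, so $\cT[y^{-1}]$ is acyclic by Lemma~\ref{lem:layered}. Now $H(\cT)$ is finitely generated over $\F[h,y,\lambda^{\pm2}]$. It is therefore finitely generated over $\F[\lambda^{\pm2}]$, which proves the first assertion. Note that $\chi_{j+4}=\chi_j$.

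The exact sequences for multiplication by $h$ and then by $y$ show that $\cT/(h,y)$ has Euler characteristic
\[
(\chi_j-\chi_{j+2})-(\chi_{j-2}-\chi_j)=2(\chi_j-\chi_{j+2})
\]
in quantum grading $j$. Counting generators instead, its absolute value is $|J_L(\sqrt{-1})|=\det(L)$.

It remains to compute $\chi_j+\chi_{j+2}$. We first do so for $\cT_0$, one resolution at a time. If the two points lie on different circles, the summand is free over $\F[h,z]/(z^2+hz)$ and contributes nothing. If they lie on one circle then $z=h$. Each generator over $\F[h]$ then contributes one class for each odd power of $\lambda$, and so contributes $(-1)^{i+1}$ to $\chi_j+\chi_{j+2}$, where $i$ is its homological grading. The total is thus the Euler characteristic of the $z=0$ eigenspace of $C_0[h^{-1}]$ minus that of the $z=h$ eigenspace.

The oriented smoothing is a knot diagram. By (F3) the total is a sign $s=\pm1$, which depends only on the oriented projection of $L$ and the two points. So changing any crossing in $M$ from negative to positive adds $s$ to $\chi_j+\chi_{j+2}$, and it adds $1$ to the linking number. Both quantities vanish in the situation of Lemma~\ref{lem:layered}. Hence $\chi_j+\chi_{j+2}=s\lk(L)$.
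\end{proof}

\section{A conjugation formula for two component links}\label{sec:conj}

We return to the complex $\cC$ of Section~\ref{subsec:model}. From now on $\partial=\rho^{-1}Q+D$. In this section we conjugate $\partial$ to an explicit deformation of itself. No hypothesis on $b$ is needed.

\subsection{Some operators on the complex}

Put $\varphi_i=\sum_{j=0}^nA_{ij}c_j$, and for $i\geq1$ put $G_i=(\omega_i+1)F_i$. Let $\delta_i$ be the operator, linear in the other variables, with $\delta_i(c_i^{2k+e})=kc_i^{2k+e-2}$ for $e\in\{0,1\}$. It commutes with $\omega_i$ and $p_i$, and satisfies $[\delta_i,c_i]=p_i$ and $[\delta_i,x_i]=1$.

\begin{lemma}\label{lem:local}
The following hold at each crossing where the operators are defined. We omit its index.
\begin{align*}
[Q,c]&=x(x+h), & [Q,\nu]&=x\theta, & [Q,\omega]&=c\theta+(x+h)\nu,\\
[Q,F]&=(x+h)H, & [Q,G]&=\theta H, & [Q,p]&=\theta+(x+h)\tau,\\
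[D,F]&=c, & [D,G]&=\nu, & [D,H]&=x.
\end{align*}
The operators $c$, $\omega$ and $\nu$ commute with $D$ and with every $H_j$. Moreover
\begin{align}
[Q,\delta]&=\varphi+\nu+\theta p+(x+h)p\omega,\label{eq:Qdelta}\\
[Q,J]&=\theta^2F+x\theta G+h\varphi H+h^2G,\qquad\text{where }J=\theta pF+h(\delta H+\tau pF).\label{eq:QJ}
\end{align}
\end{lemma}

\begin{proof}
The operator $\omega$ is idempotent, and moving it past any of $c,p,E,F$ replaces it by $\omega+1$. Also $EF+FE=1$ and $pc=\omega+\tau+1$. These rules give
\[
[\nu,c]=x,\qquad[\nu,F]=H,\qquad[\nu,G]=0,\qquad[\nu,p]=\tau,\qquad[c,G]=H.
\]
Everything except \eqref{eq:QJ} follows by substitution. Next,
\[
\nu H=xG,\qquad pH=G+\tau F,\qquad p\omega H=(1+\tau)G.
\]
Therefore $[Q,pF]=\theta F+(x+h)G$ and $[Q,\delta H+\tau pF]=\varphi H+(\theta+h)G$. Adding $\theta$ times the first to $h$ times the second gives \eqref{eq:QJ}.
\end{proof}

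Define
\begin{gather*}
\xi=\sum_{i\in M}H_i,\qquad w=\sum_{\substack{i<j\\ i,j\in M}}H_iH_j,\qquad F_M=\sum_{i\in M}F_i,\qquad \nu=\sum_{i=0}^n\nu_i=\frac{\partial Q}{\partial h},\\
\Xi=\xi+\rho p_0,\qquad W=w+\rho(F_M+p_0\xi)+t\delta_0.
\end{gather*}
From here on $\nu$ without an index denotes this sum. The operator $W$ has bidegree $(-2,-4)$.

\begin{lemma}\label{lem:global}
The operators $\partial,z,\nu,\Xi$ commute pairwise, and $\Xi^2=w^2=0$. Furthermore
\[
[\partial,W]=h\Xi,\qquad[W,z]=t,\qquad[W,\Xi]=0,\qquad[\partial+y\Xi,\rho c_0]=z^2+hz+ty.
\]
\end{lemma}

\begin{proof}
We have $[D,\xi]=\theta_0=[Q,p_0]$, so $[\partial,\Xi]=0$. Differentiating $\partial^2=0$ in $h$ gives $[\partial,\nu]=0$. Since $\tau_0=0$, we have $\nu_0=zp_0$ and $p_0\omega_0=p_0$. So \eqref{eq:Qdelta} becomes $[Q,\delta_0]=\varphi_0+(\theta_0+h)p_0$. Also
\[
[D,w]=\theta_0\xi+\sum_{j\in M}x_jH_j.
\]
The constant term in $\rho$ of $[\partial,W]$ is therefore $[D,w]+[Q,F_M+p_0\xi]=h\xi$. The coefficient of $\rho$ is $\varphi_0+p_0\theta_0+[Q,\delta_0]=hp_0$, and there are no other terms. The remaining identities are immediate from Lemma~\ref{lem:local} and $[p_0,c_0]=1$.
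\end{proof}

\subsection{Conjugating the differential}

In this subsection the indices $i,j$ range over $1,\dots,n$. Put
\[
a_i=\sum_jA_{ij}x_j=\theta_i+m_iz.
\]
Order the pairs $e=\{i,j\}$ with $A_{ij}=1$. For each, set $H_e=H_iH_j$ and $T_e=[D,H_e]=x_iH_j+x_jH_i$. Define
\begin{align*}
N&=\sum_{e<f}T_eT_f=\sum_{i<j}(a_ia_j+A_{ij}x_ix_j)H_iH_j,\\
Y&=\sum_{i<j}\big(a_jG_iH_j+m_izH_iG_j+A_{ij}x_jF_iH_j+A_{ij}hH_iF_j\big)+c_0w,\\
Y'&=\sum_{i<j}\big(\nu_iG_j+A_{ij}c_iF_j\big)+\sum_jJ_j+c_0F_M+\omega_0\xi,\\
\Omega&=[D,Y']+hz\delta_0+z\nu p_0.
\end{align*}
To check the second expression for $N$, multiply all unordered pairs of terms in $\sum_eT_e=\sum_ia_iH_i$, and remove the pairs that come from a single $T_e$.

\begin{lemma}\label{lem:homotopy}
Modulo $h^2$ we have $N+[Q,Y]\equiv hzw$ and
\[
N+[\partial,\rho Y+tY']\equiv hzW+\rho z\nu\Xi+t\Omega.
\]
\end{lemma}

\begin{proof}
We have $a_j\theta_i+m_iz\theta_j=a_ia_j+m_im_jz^2$ and $x_j(x_i+h)+h(x_j+h)=x_ix_j+h^2$. So Lemma~\ref{lem:local} gives $[Q,Y]\equiv N+z^2w+(z^2+hz)w$. This proves the first claim, which is also the constant term of the second.

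Let $Y''$ be the first sum in $Y'$. By Lemma~\ref{lem:local},
\begin{align*}
[D,Y]&=\sum_{i<j}\big(a_j\nu_iH_j+a_jx_jG_i+m_izx_iG_j+m_izH_i\nu_j\big)\\
&\qquad+\sum_{i<j}A_{ij}\big(x_jc_iH_j+x_j^2F_i+hx_iF_j+hH_ic_j\big)+c_0[D,w],\\
[Q,Y'']&=\sum_{i<j}\big(x_i\theta_iG_j+\theta_j\nu_iH_j\big)+\sum_{i<j}A_{ij}\big((x_i^2+hx_i)F_j+(x_j+h)c_iH_j\big).
\end{align*}
Their sum is
\[
\sum_{i\neq j}\big(m_jz\nu_iH_j+a_ix_iG_j+A_{ij}x_i^2F_j+hA_{ij}c_iH_j\big)+c_0[D,w].
\]
Using $\sum_ia_ix_i=0$ and $\nu_jH_j=x_jG_j$, we rewrite this as
\[
\sum_j\big(\theta_j^2F_j+x_j\theta_jG_j+h\varphi_jH_j\big)+\sum_{j\in M}\big(z^2F_j+c_0(x_j+h)H_j\big)+(z\nu+z\nu_0+c_0\theta_0)\xi.
\]
The first sum is $[Q,\sum_jJ_j]$ modulo $h^2$. The second is $[Q,c_0F_M]+hzF_M$. The last term is $[Q,\omega_0\xi]+hzp_0\xi+z\nu\xi$. Hence
\[
[D,Y]+[Q,Y']\equiv hz(F_M+p_0\xi)+z\nu\xi,
\]
which is the required coefficient of $\rho$. The coefficients of $t$ agree by the definition of $\Omega$.
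\end{proof}

A null-homotopy alone will not suffice, so we promote it to a conjugation.

\begin{proposition}\label{prop:conj}
The differential $\partial$ is conjugate, by an $\F[h,\rho]$-linear automorphism of $\cC[\rho]$, to a differential
\[
\partial'\equiv\partial+hzW+\rho z\nu\Xi+t(\Omega+\Theta)\pmod{h^2,\rho^3},
\]
where $\Theta$ commutes with $Q$ and induces zero on $C$.
\end{proposition}

\begin{proof}
We conjugate three times. First let $U_1=\prod_{e<f}(1+H_eT_f)$. This is Cheng's product~\cite[Section 4.1]{Che}, with the pairs containing crossing $0$ omitted. Its factors are commuting involutions which commute with $Q$. Since $T_f^2=0$, we have $[D,U_1]=NU_1$. Thus $U_1^{-1}\partial U_1=\partial+N$.

Next let $\mathcal A$ be the algebra generated by $h,c_0$ and all $x_i,F_i,G_i,H_i$. The product of any two of $F_i,G_i,H_i$ at the same crossing is zero. So $\mathcal A$ is commutative, and it is preserved by $[Q,-]$. Write $Y$ as a sum of terms $\mu$, each a polynomial in $h,c_0,x_1,\dots,x_n$ times one of $F,G,H$ at each of two crossings. Then
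\[
\mu^2=\mu Q\mu=\mu D\mu=\mu[D,\mu']\mu=0.
\]
Conjugating by the involutions $1+\rho\mu$ in turn changes $\partial+N$ into
\[
\partial+N+[\partial,\rho Y]+t\Theta,\qquad\Theta=\sum_{\mu<\mu'}[[D,\mu],\mu'],
\]
provided these double commutators lie in $\mathcal A$, as we now check.

A double commutator vanishes unless $\mu$ and $\mu'$ share exactly one crossing $i$. If $g,g'$ are their factors there, it is $gc_iE_ig'+g'c_iE_ig$ times the remaining factors. This expression is zero if $g=g'$, or if one of them is $H_i$. It equals $[c_i,G_i]=H_i$ if $\{g,g'\}=\{F_i,G_i\}$. Hence
\[
\Theta=\sum_iH_i\Big(\sum_{j>i}A_{ij}x_jH_j+h\sum_{j<i}A_{ij}H_j\Big)\Big(\sum_{j>i}a_jH_j+z\sum_{j<i}m_jH_j\Big).
\]
This commutes with $Q$. On $C$ we have $x_jH_j=hH_j$ and $\theta_jH_j=0$, by Lemma~\ref{lem:local}. So $\Theta$ induces $hz\xi\sum_{i,j}A_{ij}H_iH_j$, which vanishes as $A$ is symmetric.

Finally conjugate by $1+tY'$, which is invertible because $Y'$ lowers height. Modulo $(h^2,\rho^3)$ this adds $[\partial,tY']+t[hzw,Y']$. Modulo $h$ the operator $Y'$ commutes with $z$ and with every $H_j$, so the last term vanishes. The result follows from Lemma~\ref{lem:homotopy}.
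\end{proof}

\subsection{The action of $\Omega$ on the cube}

We now identify $\Omega$, following the method of~\cite[Section 4.2]{Che}.

\begin{lemma}\label{lem:omega}
Modulo $h^2$, the operator $\Omega$ commutes with $Q$ and $D$. It acts on $C/h^2$ as $h\eps+B$, where
\[
B=\gamma h+\ell z+\sum_{j=1}^nk_jx_j
\]
for some constants $\gamma,\ell,k_j\in\F$.
\end{lemma}

\begin{proof}
Every other term in the second formula of Lemma~\ref{lem:homotopy} commutes with $\partial$ modulo $h^2$, so $\Omega$ does too. From its definition, $\Omega$ preserves each resolution and has bidegree $(0,-2)$. For $j\geq1$ we have $[Y',x_j]=hH_j$, and it follows that $[\Omega,x_j]=hx_j$ for all $j\geq0$. The operator $h\eps$ on $C/h^2$ has the same commutators with the $x_j$, and it commutes with $D$. Hence $\Omega+h\eps$ is a chain map commuting with all labels. At a resolution $v$ it is multiplication by $\gamma_vh+f_v$, where $f_v$ is a linear form in the labels.

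Let $\mathcal K_v$ be the space of $\F$-valued functions on the edges that are constant on the circles of $v$ and vanish on the marked circle. View $f_v$ as a functional on $\mathcal K_v$. We claim that, for adjacent resolutions $v$ and $v'$, we have $\gamma_v=\gamma_{v'}$ and $f_v=f_{v'}$ on $\mathcal K_v\cap\mathcal K_{v'}$. For a merge this follows by commuting with the saddle. For a split, commuting with the saddle shows that the difference of the two linear forms is annihilated by $X+X'+h$ modulo $h^2$. This forces it to be a multiple of $X+X'$, proving the claim.

It suffices to find one functional on edge functions which restricts to every $f_v$. Indeed, such a functional is a sum of edge labels, hence a linear form in $h,x_0,\dots,x_n$ by Proposition~\ref{prop:model}.

The diagram is connected, so some resolution $v_0$ has a single circle. Changing $v_0$ at crossing $i$ gives a resolution $v_i$ with two circles. The generators of the lines $\mathcal K_{v_i}$ are linearly independent, since the $i$th fails to be constant on the arcs of $v_0$ at crossing $i$ only. Choose a functional $f$ agreeing with each $f_{v_i}$.

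We show that $f=f_v$ on $\mathcal K_v$ by induction on the size of the set $S$ of crossings where $v$ differs from $v_0$. Suppose $|S|\geq2$. For $i\in S$, the functions in $\mathcal K_v$ with equal values on the two arcs at $i$ form a subspace of codimension at most one. By induction $f=f_v$ on it. These subspaces intersect in $\mathcal K_v\cap\mathcal K_{v_0}=0$. If they do not span $\mathcal K_v$, then they are all zero and $\dim\mathcal K_v=1$. In that case $v$ has two circles and each crossing in $S$ joins them. Changing all of these smoothings then yields $|S|\geq2$ circles, contrary to the choice of $v_0$.
\end{proof}

\section{Links with vanishing Turner differential}\label{sec:main}

In this section we prove the main theorem, which we restate.

\begin{theorem}\label{thm:main}
Let $L$ be a two component link, other than the unlink, such that $\Kh(L;\Z)$ has no $\Z/2$ summand. Then:
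\begin{enumerate}
\item $\det(L)=2|\lk(L)|$.
\item $\lk(L)$ is odd.
\item A point on the unmarked component acts by zero on $\widetilde{\Kh}(L;\F)$.
\end{enumerate}
\end{theorem}

By (F2) the hypothesis implies that $b=0$. This is all that we use, and we assume it until the theorem is proved.

Fix a transfer of $\partial+y\Xi$ to $V$ over $R$, and denote transferred operators by bars. They are defined over $\F[[h,y,t]]$, whose maximal ideal we call $\m$. Define endomorphisms of $V$ by
\begin{align*}
\bar\partial&\equiv hb+td+y\xi_0 &&\pmod{\m^2},\\
\bar z&\equiv z_0+hT+t\pi+y\eta &&\pmod{\m^2},\\
\bar W&\equiv w_0+tw_1 &&\pmod{h,y,t^2}.
\end{align*}
Here $\xi_0,z_0,w_0$ are induced by $\xi,z,w$ on $C/h$, so $w_0^2=0$. The bidegrees of $T,\pi,\eta,w_0$ are $(0,0)$, $(2,4)$, $(-2,-4)$, $(-2,-4)$ respectively. These four operators therefore commute with $\eps$.

\subsection{Consequences of the conjugation formula}

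\begin{lemma}\label{lem:linear}
We have $\xi_0=d=0$. Thus $\bar\partial\equiv0$ modulo $\m^2$.
\end{lemma}

\begin{proof}
Since $H(C/h^2)\cong V\otimes\F[h]/(h^2)$, a chain map $A$ of $C/h^2$ induces zero on $V$ whenever $hA$ is null-homotopic. This applies to $\xi$, because $[D,w]=h\xi$ on $C$.

Now transfer $\partial$ to $C$ over $R'$, and write the result as $D+td_1$ modulo $t^2$. The map $d_1$ has bidegree $(3,6)$ and induces $d$. By Lemma~\ref{lem:omega}, $\Omega+B$ commutes with $\partial$, and its transfer is $h\eps+tf$ modulo $t^2$ for some $f$. Hence $[D,f]=[d_1,h\eps]=hd_1$, so $d=0$.
\end{proof}

Set $h=y=0$ and work modulo $t^2$. By \eqref{eq:product} and Lemma~\ref{lem:linear}, transfer then respects products of $z$ and $W$. The relation $[W,z]=t$ gives
\begin{equation}\label{eq:weyl}
[w_0,z_0]=0,\qquad[w_0,\pi]+[w_1,z_0]=1.
\end{equation}
Likewise $\overline{zW}\equiv z_0w_0+tP$, where
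\[
P=\pi w_0+z_0w_1.
\]
Let $\gamma$ and $\ell$ be the constants from Lemma~\ref{lem:omega}.

\begin{proposition}\label{prop:nilpotent}
We have $z_0w_0=0$ and $\ell z_0=0$. Moreover $\eps+\gamma+P+\ell T$ is nilpotent on $V$.
\end{proposition}

\begin{proof}
Work over $R'$. By Lemma~\ref{lem:linear}, $\mathcal H(\partial)=V\otimes\F[h]/(h^2)$ and $\kappa(\partial)=h\alpha$, where $\alpha$ has bidegree $(3,8)$. In particular $\alpha$ is nilpotent. We compute the same pair for the conjugate differential $\partial'$ of Proposition~\ref{prop:conj}.

First consider $\partial_1=\partial+hzW$, which is a differential over $R'$ by Lemma~\ref{lem:global}. Take a transfer $(\tilde\partial_1,I,\Pi,K)$ of $\partial_1$ to $C$. At $t=0$ its differential is $D_1=D+hzw$. Both $K$ and $\partial'+\partial_1$ are divisible by $\rho$. So by \eqref{eq:hpl}, $\partial'$ has a transfer congruent modulo $\rho^3$ to
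\[
\tilde\partial_1+\Pi(\rho z\nu\Xi)I+t(h\eps+B).
\]

We analyse the middle term. Use a dot for differentiation in $h$ with respect to fixed bases; this makes sense over $R'$ in characteristic two. The operator $t\dot\partial_1=\rho\nu+tzW$ commutes with $\partial_1$ and is divisible by $\rho$, and
\[
\rho z\nu\Xi=(z\Xi)(t\dot\partial_1)+tz^2\Xi W.
\]
Differentiating $\partial_1I=I\tilde\partial_1$ shows that the transfer of $t\dot\partial_1$ is $t$ times a map homotopic to the $h$-derivative of $\tilde\partial_1$. Also $[\partial_1,z\Xi]=htz\Xi$. Apply \eqref{eq:product} to the first product. The homotopy $\Pi z\Xi K(t\dot\partial_1)I$ is divisible by $t$, and the final term of \eqref{eq:product} vanishes modulo $\rho^3$. Since $z^2=hz$ on $C$, we conclude that $\partial'$ has a transfer congruent to $\tilde\partial_1+tX'$ modulo $\rho^3$, where $X'$ is homotopic on $(C/h^2,D_1)$ to
\begin{equation}\label{eq:Xprime}
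h\eps+B+z\xi\dot D_1+hz\xi w.
\end{equation}
Thus $\mathcal H(\partial')=\mathcal H(\partial_1)$ and $\kappa(\partial')=\kappa(\partial_1)+X'_*$.

On the other hand, \eqref{eq:hpl} shows that $\partial_1$ has a transfer to $V$ with differential
\[
\bar\partial+h\overline{zW}\equiv hz_0w_0+ht(\alpha+P)\pmod{t^2}.
\]
Since $\mathcal H(\partial_1)\cong\mathcal H(\partial)$, a dimension count gives $z_0w_0=0$. So $\mathcal H(\partial_1)=V\otimes\F[h]/(h^2)$ and $\kappa(\partial_1)=h(\alpha+P)$.

We evaluate \eqref{eq:Xprime} on this free module. The chain maps $\xi$ and $\dot D_1$ induce $\xi_0=0$ and $b+z_0w_0=0$ modulo $h$. Hence the last two terms induce zero. For $j\geq1$ we have $x_j=[D_1,H_j]$, so $x_j$ induces zero as well. Therefore
\[
\kappa(\partial')=h(\alpha+P+\eps+\gamma)+\ell z_*.
\]
This is conjugate to $h\alpha$, so $\ell z_0=0$.

Suppose that $\ell=1$. We check that $z_*=hT$ on $\mathcal H(\partial_1)$. Lift $v\in V$ to a $D$-cycle $v_0\in C/h^2$. Then $zv_0=Dv_1+hv_2$, where $v_2$ represents $Tv$. The element $v_0+hwv_1$ is a $D_1$-cycle lifting $v$, and
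\[
z(v_0+hwv_1)=D_1v_1+hv_2,
\]
as required.

In either case $\alpha+(\eps+\gamma+P+\ell T)$ is conjugate to $\alpha$, and so is nilpotent. The operator in parentheses preserves the homological grading, while $\alpha$ raises it. By triangularity the operator in parentheses is nilpotent.
\end{proof}

This disposes of one value of $\ell$.

\begin{lemma}\label{lem:ell0}
If $\ell=0$ then $L$ is the unlink.
\end{lemma}

\begin{proof}
Multiply the second equation of \eqref{eq:weyl} on the right by $w_0$, and use $w_0^2=z_0w_0=w_0z_0=0$. This gives $[P,w_0]=w_0$. So $[S,w_0]=w_0$ for the nilpotent operator $S=\eps+\gamma+P$, which forces $w_0=0$. Then $[w_1,z_0]=1$, so $V$ is free over $\F[z]/(z^2)$. By (F4), $L$ is split.

By (F1), $C$ is homotopy equivalent to two copies of the tensor product of the reduced complexes of the components. On a tensor product Turner's differential is $b\otimes1+1\otimes b$. It therefore vanishes for both components, and they are unknots by Theorem~\ref{thm:cheng}.
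\end{proof}

\subsection{A Clifford algebra}

We now assume that $\ell=1$. Thus $z_0=0$ and $P=\pi w_0$.

Let $\sigma:V\to V$ be the reduction of $\Pi zKzI$ modulo $\m$, for our fixed transfer to $V$. It has bidegree $(-1,-4)$. Concretely, if $v$ is a cycle in $C/h$ and $zv=Dv_1$, then $\sigma[v]=[zv_1]$. This description shows that $\sigma$ commutes with $w_0$. Transferring the differential $D+\lambda z$ from $C/h$ to $V$ gives $\lambda^2\sigma$ plus higher powers of $\lambda$, so $\sigma^2=0$. Put $V'=H(V,\sigma)$.

\begin{lemma}\label{lem:clifford}
The operators $T,\pi,\eta$ commute with $\sigma$. On $V'$ they satisfy
\[
T^2=T,\qquad\pi^2=\eta^2=0,\qquad[T,\pi]=\pi,\qquad[T,\eta]=\eta,\qquad[\pi,\eta]=1,
\]
together with
\[
T+\pi\eta=\eps+\gamma.
\]
\end{lemma}

\begin{proof}
Put $g=\rho c_0$ and $\Sigma=\Pi zKzI+\bar g$, so that $\Sigma\equiv\sigma$ modulo $\m$. Lemma~\ref{lem:global} gives $z^2=hz+ty+[\partial+y\Xi,g]$. By \eqref{eq:product},
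\begin{equation}\label{eq:quadric}
\bar z^2+h\bar z+ty=[\bar\partial,\Sigma].
\end{equation}
Similarly
\[
[\bar\partial,\Pi zKzKzI]=\Pi z^2KzI+\Pi zKz^2I+[\bar z,\Pi zKzI].
\]
Substitute for $z^2$ on the right. The two terms containing $hz$ cancel, and those containing $ty$ lie in $\m^2$. Since $[g,z]=0$, the terms containing $g$ sum to $[\bar z,\bar g]$ plus a commutator with $\bar\partial$. Lemma~\ref{lem:linear} now gives $[\bar z,\Sigma]\equiv0$ modulo $\m^2$. So $T,\pi,\eta$ commute with $\sigma$.

The quadratic part of the right side of \eqref{eq:quadric} is a commutator with $\sigma$. Hence on $V'$,
\[
(hT+t\pi+y\eta)^2+h(hT+t\pi+y\eta)+ty=0.
\]
Comparing coefficients gives the first list of relations.

Let $\nabla$ be $W$ plus $h$ times differentiation in $y$. By Lemma~\ref{lem:global}, $\nabla$ commutes with $\partial+y\Xi$ and satisfies $[\nabla,z]=t$. It also preserves the $\m$-adic filtration. Formula \eqref{eq:product} does not require linearity over $R$, so $[\bar\nabla,\bar z]\equiv t$ modulo $\m^2$ on $V$. That is,
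\[
[w_0,T]=\eta,\qquad[w_0,\pi]=1,\qquad[w_0,\eta]=0.
\]
It follows that $w'=w_0+\eta$ commutes with $T,\pi,\eta$ on $V'$.

The relations show that $T+\pi\eta$ is an idempotent commuting with $T,\pi,\eta$ and $w'$. By Proposition~\ref{prop:nilpotent},
\[
\eps+\gamma+P+T=(\eps+\gamma+T+\pi\eta)+\pi w'
\]
is nilpotent on $V'$. The first summand is idempotent. The second commutes with it and squares to zero. Hence the first summand vanishes.
\end{proof}

\begin{proposition}\label{prop:parity}
If $\ell=1$, then $H(\cT)$ is supported in a single quantum grading modulo four.
\end{proposition}

\begin{proof}
At $\rho=0$, the second stage of our transfer is a homogeneous deformation retraction of $(C[y],D+y\xi)$ onto $V[h,y]$. Perturb by the part of the differential of $\cT$ that involves $\lambda$. The perturbation series terminates, because its successive terms raise the exponent of $\lambda$ and $\cT$ is finite dimensional in each bidegree. We obtain a differential on $V[h,y,\lambda^{\pm1}]$ which computes $H(\cT)$.

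Filter this complex by giving $h$ and $y$ weight $3$ and $\lambda$ weight $2$. We know that $\bar\partial\equiv0$ modulo $\m^2$ and that $z_0=0$. So on the summand with $\lambda$-exponent $k$ the differential is
\[
\lambda^2\sigma+\lambda\big(h(T+k)+y\eta\big)+(\text{terms of weight at least }6).
\]
The first two terms have weights $4$ and $5$. The associated spectral sequence converges, by finite dimensionality in each bidegree. One of its pages is $V'[h,y,\lambda^{\pm1}]$, with differential $\lambda(h(T+k)+y\eta)$.

By Lemma~\ref{lem:clifford}, $V'$ is a direct sum of planes with bases $\{e,\eta e\}$, where $e$ is homogeneous and $\pi e=0$. Fix one, and set $r=\eps(e)+\gamma$, where $\eps(e)\in\F$ is the eigenvalue of $\eps$ on $e$. The operator $\pi\eta$ fixes $e$ and kills $\eta e$. Hence $Te=(r+1)e$ and $T\eta e=r\eta e$. Omitting powers of $\lambda$, the differential leaving exponent $k$ is
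\[
\begin{aligned}
&e\mapsto he+y\eta e, &\qquad&\eta e\mapsto0, &\qquad&\text{if }k\equiv r\pmod 2,\\
&e\mapsto y\eta e, &&\eta e\mapsto h\eta e, &&\text{if }k\not\equiv r\pmod 2.
\end{aligned}
\]
The kernel of the second map is generated by $he+y\eta e$, so it equals the image of the first. The kernel of the first is generated by $\eta e$, and the image of the second is $(h,y)\eta e$. The homology therefore has basis $\lambda^k\eta e$ with $k\equiv r$. The quantum grading $q$ of such a class satisfies
\[
(q-q_0)/2\equiv k+\eps(e)\equiv\gamma\pmod2.
\]
This is independent of the plane, which proves the proposition.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $b=0$ by (F2). As $L$ is not the unlink, Lemma~\ref{lem:ell0} gives $\ell=1$. Proposition~\ref{prop:nilpotent} then gives $z_0=0$, which is (3).

By Proposition~\ref{prop:parity}, one of $\chi_{q_0}$ and $\chi_{q_0+2}$ is zero. Their sum and difference thus have the same absolute value, and Proposition~\ref{prop:euler} yields (1).

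Finally, \eqref{eq:weyl} reads $[w_0,\pi]=1$. So $w_0$ is an acyclic differential on $V$ of bidegree $(-2,-4)$. Hence $J_L(q)=q^{q_0}(1+q^4)f(q^2)$ for an integral Laurent polynomial $f$. Since $|J_L(1)|=2$, we have $f(1)=\pm1$, so $f(-1)$ is odd. Therefore $|\lk(L)|=\det(L)/2=|f(-1)|$ is odd, which is (2).
\end{proof}

\begin{corollary}\label{cor:alex}
If $L$ is a two component link with $|\Delta_L(-1,-1)|\neq|\Delta_L(1,1)|$, then $\Kh(L;\Z)$ has a $\Z/2$ summand.
\end{corollary}

\begin{proof}
We have $\det(L)=2|\Delta_L(-1,-1)|$, and $|\lk(L)|=|\Delta_L(1,1)|$ by Torres' formula~\cite{Tor}. So $\det(L)\neq2|\lk(L)|$. In particular $L$ is not the unlink, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:twist}
Let $L_k$ be obtained from a two component link by inserting $k$ full twists into two strands of one component. Suppose that replacing the twist region by a cap and a cup gives a link of non-zero determinant. Then $\Kh(L_k;\Z)$ has a $\Z/2$ summand for all but at most two integers $k$.
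\end{corollary}

\begin{proof}
The linking number of $L_k$ is independent of $k$. The skein relation for the Kauffman bracket gives $\det(L_k)=|a+2ka'|$ for integers $a$ and $a'$, where $|a'|$ is the determinant in the hypothesis. So $\det(L_k)=2|\lk(L_k)|$ for at most two values of $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} M.~M. Asaeda and J.~H. Przytycki, \emph{Khovanov homology: torsion and thickness}, Advances in topological quantum field theory, Kluwer, 2004, 135--166.

\bibitem{Bal} W.~Ballinger, \emph{Concordance invariants from the $E(-1)$ spectral sequence on Khovanov homology}, preprint, 2020.

\bibitem{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem{BS} J.~Batson and C.~Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. \textbf{164} (2015), 801--841.

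\bibitem{Che} Z.~Cheng, \emph{Khovanov torsion detects the unknot}, arXiv:2612.46750.

\bibitem{Cra} M.~Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{GW} O.~S. Gujral and J.~Wang, \emph{A minimality property for knots without Khovanov $2$-torsion}, Algebr. Geom. Topol. \textbf{25} (2025).

\bibitem{Hoc} M.~Hochster, \emph{The dimension of an intersection in an ambient hypersurface}, Algebraic geometry (Chicago, 1980), Lecture Notes in Math. 862, Springer, 1981, 93--106.

\bibitem{Kho} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem{LS} R.~Lipshitz and S.~Sarkar, \emph{Khovanov homology also detects split links}, Amer. J. Math. \textbf{144} (2022); arXiv:1910.04246.

\bibitem{Nah} G.~Nahm, \emph{Spectral sequences in unoriented link Floer homology}, arXiv:2505.01914.

\bibitem{PS} J.~H. Przytycki and R.~Sazdanovi\'c, \emph{Torsion in Khovanov homology of semi-adequate links}, Fund. Math. \textbf{225} (2014), 277--304.

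\bibitem{San} T.~Sano, \emph{$y$-ified Khovanov homology, Koszul duality, and knot concordance}, arXiv:2612.02249.

\bibitem{Shu14} A.~N. Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. \textbf{225} (2014), 343--364.

\bibitem{Shu21} A.~N. Shumakovitch, \emph{Torsion in Khovanov homology of homologically thin knots}, J. Knot Theory Ramifications \textbf{30} (2021).

\bibitem{Tor} G.~Torres, \emph{On the Alexander polynomial}, Ann. of Math. (2) \textbf{57} (1953), 57--89.

\bibitem{Tur} P.~Turner, \emph{Calculating Bar-Natan's characteristic two Khovanov homology}, J. Knot Theory Ramifications \textbf{15} (2006), 1335--1356.

\bibitem{Wan} Jiajun Wang, \emph{On the top and next-to-top terms of knot Floer homology}, arXiv:2612.31249.

\bibitem{Wig} Y.~Wigderson, \emph{The Bar-Natan theory splits}, J. Knot Theory Ramifications \textbf{25} (2016).

\end{thebibliography}

\end{document}
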